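\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\blacksquare$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Ic}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Platonic constellations in the $(n+1)$-body problem\\ for every central mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central body of mass $\mu$ is surrounded by $n\in\{12,24,60\}$ unit masses that
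form one orbit of a polyhedral rotation group. For large $\mu$, and with computer
assistance, Constantineau, Garc\'ia-Azpeitia and Lessard obtained eleven families of
periodic solutions, seven of which issue from circular Kepler orbits. We prove,
without a computer, that up to symmetry there are exactly eight critical circular
orbits, that each gives rise to a family, and that all eight families extend to every
$\mu\ge0$ as collision-free solutions, analytic in $\mu$ outside a finite set. The
eighth circle is the end of a single real-analytic branch, defined for all $\mu\ge0$,
whose other end lies in one of the classes of Fusco, Gronchi and Negrini for the
$12$-body problem. The existence part follows from a criterion on the order in which
an orbit crosses the mirror planes. For every $\mu\ge0$ it yields at least $8$, $23$
and $916$ inequivalent periodic solutions with tetrahedral, octahedral and icosahedral
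symmetry.
\end{abstract}

\section{Introduction}

A body of mass $\mu\ge0$ and $n$ bodies of unit mass attract one another in $\R^3$ by
Newton's law. Let $H$ be the rotation group $\T$, $\Oc$ or $\Ic$ of the tetrahedron,
octahedron or icosahedron, and let $n=\abs H$. We look for periodic motions
\begin{equation}\label{eq:form}
q_0(t)=0,\qquad q_L(t)=L\,u(t)\quad(L\in H).
\end{equation}
Such a motion is free of collisions exactly when $u$ avoids the rotation axes of $H$.

For large $\mu$ the curve $u$ solves a perturbed Kepler problem. Constantineau,
Garc\'ia-Azpeitia and Lessard~\cite[Theorems 14 and 15]{CGL} used this to construct
eleven families of solutions for $\mu$ sufficiently large, seven near circles and four
near eccentric ellipses. Each comes from a nondegenerate critical point of a reduced
function, enclosed by interval arithmetic. They leave open whether their list is
complete, and whether a branch issues from one further circle, at which their Hessian
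is singular \cite[Remarks 17 and 18]{CGL}. They also ask for a construction that works
at a fixed mass, and whether a branch in $\mu$ leads from their solutions to those of
Fusco, Gronchi and Negrini~\cite{FGN} at $\mu=0$.

\paragraph{The solutions.}
For the circular families we remove both the condition on $\mu$ and the computer.
\begin{enumerate}
\item Up to symmetry there are exactly eight critical circles, two for $\T$, two for
$\Oc$ and four for $\Ic$ (Proposition~\ref{prop:cells}).
\item To each of them belongs a family $u_\mu$ of collision-free solutions, defined for
\emph{every} $\mu\ge0$, with $u_\mu(t+\pi)=-u_\mu(t)$. It stays in the homotopy class of
the circle, it is real-analytic in $\mu$ outside a finite set, and $\mu^{-1/3}u_\mu$
tends to the circle as $\mu\to\infty$. For large $\mu$, seven of these families are those
of~\cite{CGL} (Theorem~\ref{thm:circ}).
\item The eighth circle, orthogonal to a three-fold axis of $\T$, is the one left
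undecided in~\cite{CGL}. A real-analytic branch with no exceptional masses runs from it
to $\mu=0$, and ends in the cone $\mathcal K_2^{\mathfrak T}$ of~\cite{FGN}
(Theorem~\ref{thm:branch}). None of the eleven families of~\cite{CGL} can reach any of
the cones $\mathcal K_i^P$ of~\cite{FGN} without a collision
(Proposition~\ref{prop:only}).
\item Every sufficiently short admissible pattern of mirror crossings is realized by a
periodic solution, for every $\mu\ge0$ (Theorem~\ref{thm:main}). This gives at least
$8+23+916$ inequivalent solutions at each mass (Corollary~\ref{cor:count}).
\end{enumerate}
The four eccentric families of~\cite{CGL} are not extended here.
Remark~\ref{rem:open} lists what remains open.

\paragraph{The method.}
The mirror planes of the polyhedron are invariant, so solutions cross them
transversally, and the order of the crossings is stable. An orbit that passes very close
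to an axis makes almost a full turn around it, and so crosses the mirrors through that
axis many times in succession. A pattern with no such long run therefore keeps the orbit
away from the axes. We minimize the action for a given pattern, and exclude total
collapse by an estimate that is uniform in $\mu$. At $\mu=\infty$ the reduced function,
restricted to circles, is strictly convex on each component of its domain. This
classifies the critical circles and identifies the minimizers for large $\mu$. For the
eighth circle a positivity argument shows that every solution with the right symmetry
and pattern is a nondegenerate global minimizer. Hence there is exactly one for each
mass.

\paragraph{Relation to earlier work.}
After~\cite{CGL}, the closest references are the variational ones. The coding of
homotopy classes by sequences of chambers, and the exclusion of total collapse by a test
path along the edges of an Archimedean polyhedron, are due to~\cite{FGN}. Fenucci and
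Gronchi~\cite{FG23} added the central body. In selected classes, subject to a relation
$u(t+T/p)=Ru(t)$ with $R\in H$, they obtain collision-free minimizers without assuming
$\mu$ large, and they study the limit $\mu\to\infty$. For $p\ge2$ those classes contain
none of the eleven families, by Proposition~\ref{prop:only}. Theorem~\ref{thm:main}
extends their approach to a single criterion that also admits orientation-reversing
symmetries, such as the one the circles need. At $\mu=0$ many classes were enumerated by
computer in~\cite{FG18}, and we claim no novelty for the size of our count at that mass.

Several tools are classical. The strong-force penalization and the value of the
collision level go back to Gordon~\cite{Go75,Go77}. The blow-up of penalized solutions
is in the spirit of Tanaka~\cite{Ta}, and Fenucci~\cite{Fe} uses a similar count of
swept angles for the planar Kepler problem. Restricting to $u(t+\pi)=-u(t)$ in order to
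isolate the Kepler circles is a device of Ambrosetti and Coti Zelati~\cite{AC}. The
uniqueness proof combines a cone argument of Krein--Rutman type~\cite{KR} with convexity
in squared variables, familiar from~\cite{BBL}. For the figure-eight orbit, uniqueness of
the minimizer was recently obtained by a computer-assisted calibration~\cite{St}.

\paragraph{Plan of the paper.}
Section~\ref{sec:red} sets up the reduced equation and proves the estimate near the
axes. Section~\ref{sec:all} constructs solutions for every mass.
Section~\ref{sec:circ} treats the circular families, and Section~\ref{sec:branch} the
global tetrahedral branch.

\section{The symmetric reduction}\label{sec:red}

We write the potential as a sum over the axes, and describe a curve by the walls it
meets once it is folded into one chamber. We then show that this description controls
the distance to the axes.

\subsection{The reduced equation}

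Since $\sum_{L\in H}L=0$, the forces on the central body cancel, and \eqref{eq:form}
solves Newton's equations if and only if
\begin{equation}\label{eq:ode}
\ddot u=\nabla U_\mu(u),\qquad U_\mu(x)=\frac{\mu}{\abs x}+V(x),\qquad
V(x)=\frac12\sum_{L\ne I}\frac1{\abs{x-Lx}};
\end{equation}
see \cite[Section 2]{CGL}. Choose a unit vector $a$ on each axis. Let $o_a$ be the order
of the axis and $P_a$ the orthogonal projection onto $a^\perp$. A rotation $L$ through
$\phi$ about $a$ has $\abs{x-Lx}=2\abs{\sin(\phi/2)}\,\abs{P_ax}$, so
\begin{equation}\label{eq:V}
V(x)=\sum_a\frac{w_a}{\abs{P_ax}},\qquad
w_a=\frac14,\ \frac1{\sqrt3},\ \frac{1+2\sqrt2}4,\ \cot\frac\pi5
\quad\text{for}\quad o_a=2,3,4,5 .
\end{equation}
The union of the axes is denoted by $\Gamma$. We use the action
\[
\A(u;\mu)=\int_0^\pi\tfrac12\abs{\dot u}^2+U_\mu(u)\,dt .
\]
For $\mu>0$, putting $u=\mu^{1/3}v$ and $\varepsilon=1/\mu$ gives
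\begin{equation}\label{eq:scale}
\A(u;\mu)=\mu^{2/3}(\A_0+\varepsilon\A_1)(v),\qquad
\A_0(v)=\int_0^\pi\tfrac12\abs{\dot v}^2+\frac1{\abs v}\,dt,\qquad
\A_1(v)=\int_0^\pi V(v)\,dt,
\end{equation}
and the equation for $v$ is the one studied in~\cite{CGL}. We also need the penalized
potential
\[
U_{\mu,\delta}(x)=U_\mu(x)+\delta\sum_a\abs{P_ax}^{-2},\qquad\delta\ge0,
\]
whose action is written $\A^\delta$.

\subsection{Mirrors and itineraries}

The facts on reflection groups used below can be found in~\cite{Hu}. The full symmetry
group $W$ of the polyhedron is generated by reflections, in $N=6$, $9$ or $15$ mirrors.
Two mirrors meet in an axis, and an axis of order $o$ lies in exactly $o$ mirrors. Fix a
closed chamber $D$, with walls $F_1,F_2,F_3$ and corresponding reflections
$s_1,s_2,s_3$. The angle between $F_i$ and $F_{i'}$ is $\pi/m_{ii'}$, where
\[
m_{13}=2,\qquad m_{23}=3,\qquad m_{12}=m=3,4,5\quad\text{for }H=\T,\Oc,\Ic .
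\]
The set $D\cap\Gamma$ consists of the three edges of $D$. The potentials are invariant
under $G=W\cup(-W)$, the normalizer of $H$ in $O(3)$. An element $\iota\in G$ with
$\iota D=D$ permutes the labels of the walls. It is the identity or, for $\T$ only, the
reflection that exchanges $F_1$ and $F_3$.

Each $W$-orbit meets $D$ in one point. Replacing $u(t)$ by that point gives the
\emph{fold} of $u$. Folding is continuous and isometric on each chamber, so it preserves
the class $H^1$ and the action.

A solution of $\ddot u=\nabla U_{\mu,\delta}(u)$ that is tangent to a mirror coincides
with its own reflection, and so lies in that mirror. Every other collision-free solution
meets the mirrors transversally. At each crossing its fold lies on exactly one wall. The
sequence of labels of these walls is its \emph{itinerary}.

\begin{definition}
A sequence $(i_j)_{j\in\Z}$ in $\{1,2,3\}$ is \emph{admissible} if neighbouring letters
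differ and, for each pair $\{i,i'\}$, at most $2m_{ii'}-2$ consecutive letters belong to
that pair. A \emph{word} $\omega$ of \emph{length} $k\ge1$ is an admissible sequence
together with an $\iota\in G$ such that $\iota D=D$ and $i_{j+k}=\iota(i_j)$ for all $j$.
\end{definition}

Given a word, define $g_j\in W$ for $j\in\Z$ by $g_0=I$ and $g_j=g_{j-1}s_{i_j}$, and put
$g=g_k\iota$. Then $g_{j+k}\,\iota=g\,g_j$. A collision-free solution is \emph{of type
$\omega$} if $u(t+\pi)=gu(t)$ and there are increasing times $t_j$, with
$t_{j+k}=t_j+\pi$, such that $u$ lies in the interior of $g_jD$ on $(t_j,t_{j+1})$. Such
a solution is periodic, because $G$ is finite, and its itinerary is $(i_j)$.

\subsection{The distance to the axes}

\begin{lemma}\label{lem:axes}
For every $\bar\mu\ge0$ there is $\eta>0$ with the following property. If
$0\le\mu\le\bar\mu$ and $\delta\ge0$, then every collision-free periodic solution of
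$\ddot u=\nabla U_{\mu,\delta}(u)$ with an admissible itinerary satisfies
$\abs{P_au(t)}\ge\eta\abs{u(t)}$ for all $a$ and $t$.
\end{lemma}

\begin{proof}
Multiplying the equation by $u$ and integrating over a period shows that the energy is
$-\frac12$ times the mean of $U_\mu(u)$. Hence
\begin{equation}\label{eq:energy}
\tfrac12\abs{\dot u}^2\le U_{\mu,\delta}(u).
\end{equation}
Suppose that there are such solutions $u_l$, with parameters $\mu_l,\delta_l$, for which
$\eta_l=\min_{a,t}\abs{P_au_l}/\abs{u_l}$ tends to $0$. The scaling
$u\mapsto\lambda u(\lambda^{-3/2}t)$ changes only $\delta$ and the period. So we may
assume that the minimum is attained at $t=0$ and at a fixed axis $a$, that
$\abs{u_l(0)}=1$, and, changing the sign of $a$ if necessary, that $u_l(0)\to a$. Put
\[
\theta_l^{-2}=w_a\eta_l^{-3}+\delta_l\eta_l^{-4},\qquad
\beta_l=\theta_l^2\delta_l\eta_l^{-4}\in[0,1],\qquad
z_l(s)=\eta_l^{-1}P_au_l(\theta_ls),
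\]
and let $Y_\beta(z)=(1-\beta)\abs z^{-1}+\beta\abs z^{-2}$. Note that
$\theta_l^2(1+\delta_l)=O(\eta_l^3)$.

Let $B$ be a closed ball about $a$, of radius at most $\frac12$, that meets only mirrors
containing $a$. On $B$, the terms of the potential that do not belong to the axis $a$
are $O(1+\delta_l)$, and so are their gradients. While $u_l(\theta_ls)\in B$ we
therefore have $\abs{z_l}\ge\frac12$ and, using \eqref{eq:energy},
\[
z_l''=\nabla Y_{\beta_l}(z_l)+O(\eta_l^2),\qquad
\tfrac12\Bigl|\frac{d}{ds}u_l(\theta_ls)\Bigr|^2
\le\eta_l^2\bigl(Y_{\beta_l}(z_l)+O(\eta_l)\bigr).
\]
Thus $u_l(\theta_ls)\to a$ locally uniformly in $s\in\R$. Along a subsequence,
$\beta_l\to\beta$ and $z_l\to z$ in $C^2_{\rm loc}(\R)$, where
\[
z''=\nabla Y_\beta(z),\qquad \tfrac12\abs{z'}^2\le Y_\beta(z),\qquad
\abs z\ge\abs{z(0)}=1 .
\]
The angular momentum $c$ of $z$ has $c^2=\abs{z'(0)}^2\le2$, and
$(\abs z^2)''(0)\ge0$ gives $c^2\ge1+\beta$. As a function of the polar angle $\phi$,
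measured from $z(0)$, the quantity $\xi=1/\abs z$ satisfies
$c^2(\xi_{\phi\phi}+\xi)=1-\beta+2\beta\xi$. If $\beta=1$ then $c^2=2$ and $\xi\equiv1$.
Otherwise
\[
\xi=b+(1-b)\cos\kappa\phi,\qquad
\kappa^2=1-\frac{2\beta}{c^2}\in(0,1],\qquad
b=\frac{1-\beta}{c^2-2\beta}\in[\tfrac12,1].
\]
In both cases $\xi>0$ for $\abs\phi<\pi$, so $z$ sweeps all the angles in $(-\pi,\pi)$.

The mirrors through $a$ cut $a^\perp$ in $2o_a$ rays, and $z$ crosses at least $2o_a-1$
of them in bounded time. For large $l$, then, $u_l$ makes $2o_a-1$ crossings without
leaving $B$. The fold of $B$ meets only two walls $F_i$ and $F_{i'}$, with
$m_{ii'}=o_a$. This contradicts admissibility.
\end{proof}

\section{Solutions for every mass, $0\le\mu<\infty$}\label{sec:all}

We minimize the action among folded paths that visit the walls in a prescribed order. A
level estimate keeps the minimizer away from the origin, and Lemma~\ref{lem:axes} then
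keeps it away from the axes. The last subsection counts the solutions obtained.

\subsection{The level of total collapse}

For a word $\omega$ of length $k$, let $\Lambda_\omega$ be the set of
$y\in H^1_{\rm loc}(\R,D)$ with $y(t+\pi)=\iota y(t)$ for which there are times
\begin{equation}\label{eq:times}
t_j\le t_{j+1},\qquad t_{j+k}=t_j+\pi,\qquad y(t_j)\in F_{i_j}\qquad(j\in\Z).
\end{equation}
Let $\Lambda_\omega^\circ$ be the subset of paths that avoid $\Gamma$. Put
\[
k_\T=7,\qquad k_\Oc=10,\qquad k_\Ic=18 .
\]

\begin{lemma}\label{lem:level}
If $k\le k_H$, then for every $\mu\ge0$ some $y_*\in\Lambda^\circ_\omega$ has smaller
action than every path of $\Lambda_\omega$ that passes through the origin.
\end{lemma}

\begin{proof}
Let $z$ be the centre and $\varrho$ the radius of the circle inscribed in the spherical
triangle $D\cap S^2$, and put $\sigma=\sin\varrho$. The point $z$ is at distance $\sigma$
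from the plane of each wall, which gives
\[
\sigma^{-2}=2+\frac{(3+2\cos(\pi/m))^2}{3-4\cos^2(\pi/m)}
=10,\quad13+6\sqrt2,\quad31+12\sqrt5 .
\]
Call the three perpendicular arcs from $z$ to the sides the \emph{legs}. Suppose that
$V\ge V_-$ on $S^2$ and $V\le V_+$ on the legs.

\emph{Step 1. The two levels.} Let $y\in\Lambda_\omega$ have finite action and pass
through $0$. Put $r=\abs y$, $R=\max r$ and $M=\mu+V_-$. In time $\pi$ the function $r$
goes from $0$ to $R$ and back, so
\[
\A(y;\mu)\ge\int_0^\pi\abs{\dot r}\sqrt{2M(r^{-1}-R^{-1})}\,dt+\frac{\pi M}R
\ge\pi\sqrt{2MR}+\frac{\pi M}R\ge\tfrac32\pi^{1/3}\bigl(2\pi(\mu+V_-)\bigr)^{2/3}.
\]
Next, run from $z$ along the leg to $F_{i_j}$ and back, for each $j$ in turn, at the
constant speed $2k\varrho/\pi$. Multiplied by $R>0$, this is a path in
$\Lambda_\omega^\circ$ of action at most $2k^2\varrho^2R^2/\pi+\pi(\mu+V_+)/R$. The best
$R$ gives a path $y_*$ with
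\[
\A(y_*;\mu)\le\tfrac32\pi^{1/3}\bigl(2k\varrho(\mu+V_+)\bigr)^{2/3}.
\]
Since $V_+\ge V_-$, the lemma follows for all $\mu\ge0$ once
\begin{equation}\label{eq:level}
k_H\,\varrho\,V_+<\pi V_- .
\end{equation}

\emph{Step 2. The distance from the legs to the axes.} The legs are radial projections
of half-edges of the convex hull of $Wz$. An axis of order $o$ passes orthogonally
through the centres of two faces of this polyhedron. They are regular $2o$-gons of side
$2\sigma$, and their inscribed circles have radius
\[
b_o=\sigma\cot\frac{\pi}{2o}.
\]
These circles lie in the unit ball, and no edge enters the open cone over a face. Hence
$\abs{P_ax}\ge b_{o_a}$ for $x$ on the legs.

\emph{Step 3. The bounds $V_\pm$.} For $x\in S^2$ put $s_a=\abs{P_ax}^2$, and take means
over the axes of one order $o$. An $H$-invariant quadratic form is constant on $S^2$, so
the mean of $s_a$ is $\frac23$. By convexity the mean of $s_a^{-1/2}$ is at least
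$\sqrt{3/2}$. On the legs, the chord of $s^{-1/2}$ over $[b_o^2,1]$ shows that this mean
is at most
\[
1+\frac1{3b_o(1+b_o)} .
\]
We use these two bounds for $\T$ and $\Oc$.

For $\Ic$ the invariant quartic forms are also constant on $S^2$, so the mean of $s_a^2$
is $\frac8{15}$. For $s_0\in\{b_o^2,1\}$ put
\[
\Delta=\frac23-s_0,\quad s_1=\frac23+\frac4{45\Delta},\quad
\vartheta=\frac4{4+45\Delta^2},\quad
E(s_0)=\frac{\vartheta}{\sqrt{s_0}}+\frac{1-\vartheta}{\sqrt{s_1}} .
\]
The weights $\vartheta$ and $1-\vartheta$ at $s_0$ and $s_1$ have the same two moments
$\frac23$ and $\frac8{15}$. Let $q$ be the quadratic polynomial that agrees with
$s^{-1/2}$ at $s_0$ and is tangent to it at $s_1$. Then the mean of $q(s_a)$ is
$E(s_0)$. The third derivative of $s^{-1/2}$ is negative, so $s^{-1/2}\le q(s)$ for
$s\ge s_0$, with the opposite inequality for $s\le s_0$. Hence the mean of $s_a^{-1/2}$
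is at least $E(1)>1.322$ on $S^2$, and at most $E(b_o^2)$ on the legs.

With the weights \eqref{eq:V} we obtain the following values, each rounded in the safe
direction.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$H$ & orders & numbers of axes & upper bounds of the means & $V_-$ & $V_+$ & $\varrho\le$\\ \hline
$\T$ & $2,3$ & $3,4$ & $1.81,\ 1.40$ & $3.74$ & $4.6$ & $0.322$\\ \hline
$\Oc$ & $2,3,4$ & $6,4,3$ & $2.28,\ 1.65,\ 1.43$ & $8.18$ & $11.4$ & $0.218$\\ \hline
$\Ic$ & $2,3,5$ & $15,10,6$ & $2.25,\ 1.74,\ 1.45$ & $23.5$ & $30.5$ & $0.132$\\ \hline
\end{tabular}
\end{center}
The left side of \eqref{eq:level} is below $10.4$, $24.9$ and $72.5$ respectively, and
the right side is above $11.7$, $25.6$ and $73.8$.
\end{proof}

\subsection{The existence theorem}

\begin{theorem}\label{thm:main}
Let $\omega$ be a word of length at most $k_H$. For every $\mu\ge0$ the action attains
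its minimum on $\Lambda_\omega^\circ$, and every minimizer is the fold of a periodic
solution of \eqref{eq:ode} of type $\omega$. On any interval $[0,\bar\mu]$ these
solutions can be chosen to depend real-analytically on $\mu$ outside a finite set.
\end{theorem}

\begin{proof}
\emph{Step 1. Unfolding a minimizer.} Let $\delta\ge0$, let $y$ minimize $\A^\delta$ on
$\Lambda_\omega^\circ$, and take times as in \eqref{eq:times}. The components of
$\partial D\setminus\Gamma$ are the three open walls, and $i_j\ne i_{j+1}$. Hence
$t_j<t_{j+1}$, and $y$ is interior to $D$ at some $t_j^*\in(t_j,t_{j+1})$, which we
choose with $t^*_{j+k}=t_j^*+\pi$. Set $u=g_jy$ on $[t_j,t_{j+1}]$. This curve is
continuous and satisfies $u(t+\pi)=gu(t)$.

The points $u(t_{j-1}^*)$ and $u(t_j^*)$ are on opposite sides of the mirror containing
$g_jF_{i_j}$. Between these times $u$ meets that mirror only in the open wall. Both
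properties survive a uniformly small perturbation. So every $H^1$ curve near $u$ that
satisfies the same relation under $t\mapsto t+\pi$ has its fold in
$\Lambda_\omega^\circ$. Thus $u$ is a local minimizer among such curves, and it solves
$\ddot u=\nabla U_{\mu,\delta}(u)$. It does not lie in a mirror, so it is transversal to
all of them, and it cannot touch a wall of $g_jD$ during $(t_j,t_{j+1})$. Hence $u$ is of
type $\omega$.

\emph{Step 2. The penalized problem.} A path in $\Lambda_\omega$ is $2\pi$-periodic and
meets three planes whose intersection is $\{0\}$. Its supremum norm is therefore bounded
by a multiple of $\lVert\dot y\rVert_{L^2(0,\pi)}$. We may take $t_0\in[0,2\pi]$ in
\eqref{eq:times}, so these conditions pass to uniform limits. Consequently a sequence of
bounded action has a subsequence that converges in $\Lambda_\omega$, uniformly and weakly
in $H^1$. By lower semicontinuity, $\A^\delta$ has a minimizer $y_\delta$ on
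$\Lambda_\omega$.

For $\delta>0$, finiteness of $\A^\delta(y_\delta)$ makes
$\abs{\dot y_\delta}/\abs{P_ay_\delta}$ integrable. So $\log\abs{P_ay_\delta}$ is
bounded, and $y_\delta\in\Lambda^\circ_\omega$. By Step 1 and Lemma~\ref{lem:axes},
\begin{equation}\label{eq:cone}
\abs{P_ay_\delta}\ge\eta\abs{y_\delta}\qquad\text{for all }a,
\end{equation}
with $\eta$ independent of $\delta$.

\emph{Step 3. Removing the penalization.} For every $\tilde y\in\Lambda_\omega^\circ$ we
have $\A(y_\delta;\mu)\le\A^\delta(\tilde y;\mu)$, and the right side tends to
$\A(\tilde y;\mu)$ as $\delta\to0$. A subsequence of $y_\delta$ therefore converges to
some $y\in\Lambda_\omega$ whose action is at most the infimum over
$\Lambda_\omega^\circ$. By Lemma~\ref{lem:level}, $y$ avoids the origin. By
\eqref{eq:cone} it then avoids $\Gamma$. So $y$ is a minimizer on $\Lambda^\circ_\omega$,
and Step 1 applies with $\delta=0$.

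\emph{Step 4. Dependence on the mass.} Let $\mathcal M\subset\R^7$ consist of the points
$(\mu,u(0),\dot u(0))$, where $\mu\in[0,\bar\mu]$ and $u$ is a solution of type $\omega$
of least action. This set is compact. Indeed, a sequence of such solutions has bounded
action, and so a uniformly convergent subsequence. As in Step 3, the limit is the
unfolding of a collision-free minimizer for the limiting mass. By \eqref{eq:ode} the
convergence holds in $C^2$.

By transversality, a solution with $u(t+\pi)=gu(t)$ and with data near $\mathcal M$ is
of type $\omega$. Cover $\mathcal M$ by finitely many closed boxes, so small that this
holds on them, and that the time-$\pi$ map and the action are analytic near them. Then
$\mathcal M$ is the set of points of these boxes that have $\mu\in[0,\bar\mu]$, satisfy
$(u,\dot u)(\pi)=(gu,g\dot u)(0)$, and have least action among such points with the same
$\mu$. So $\mathcal M$ is definable in the o-minimal structure $\R_{\rm an}$. In that
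structure a definable set has a definable section over its projection, and a definable
function of one variable is analytic outside a finite set \cite[Section 4]{DM}. A section
of $\mathcal M$ over $[0,\bar\mu]$ is the required choice.
\end{proof}

\subsection{The number of solutions}

Two solutions are \emph{equivalent} if they differ by an element of $G$, a translation or
reversal of time, and a scaling $u\mapsto\lambda u(\lambda^{-3/2}t)$. Their itineraries
then agree up to shift, reversal and, for $\T$, the exchange of $1$ and $3$.

\begin{corollary}\label{cor:count}
For every $\mu\ge0$ there are at least $8$, $23$ and $916$ pairwise inequivalent
collision-free periodic solutions \eqref{eq:form} for $H=\T$, $\Oc$ and $\Ic$
respectively.
\end{corollary}

\begin{proof}
Cut an admissible sequence before each letter $2$. The resulting blocks are
$\mathsf a=21$, $\mathsf b=23$, $\mathsf c=213$ and $\mathsf d=231$. A sequence of blocks
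is admissible exactly when it contains none of $\mathsf{bb}$, $\mathsf{cbd}$,
$\mathsf a^{m-1}$, $\mathsf d\mathsf a^{m-2}\mathsf c$.

For $\T$, repeat one of $\mathsf c$, $\mathsf{ab}$, $\mathsf{ac}$, $\mathsf{cd}$,
$\mathsf{abc}$, $\mathsf{adbc}$, $\mathsf{ccdd}$, $\mathsf{abcbad}$. These are words of
length at most $7$, the last three with $\iota\ne I$. Their least periods
$3,4,5,6,7,10,12,14$ are distinct.

For $\Oc$ and $\Ic$, let $S=\sum_jS_jx^{2j}$, where $S_j$ counts the strings of $j$
blocks $\mathsf a,\mathsf b$ that avoid $\mathsf{bb}$ and $\mathsf a^{m-1}$. Thus
$S_j=1,2,3,4,\dots$ for $m=4$, and $S_j=1,2,3,5,7,10,15,22,\dots$ for $m=5$. Let $c_k$ be
the number, up to shift, of admissible sequences of least period $k$ that contain
$\mathsf c$ or $\mathsf d$. They are the primitive cycles of a graph with vertices
$\mathsf c,\mathsf d$, whose edges are the allowed strings in between. The determinant
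formula for primitive cycles~\cite{BL} gives
\[
\prod_k(1-x^k)^{c_k}
=\det\left[I-x^3\begin{pmatrix}S&S-x^2\\S-x^{2m-4}&S\end{pmatrix}\right].
\]
Comparing coefficients, the numbers $c_3,\dots,c_{k_H}$ are
\begin{align*}
\Oc:&\quad 2,\ 0,\ 4,\ 1,\ 6,\ 7,\ 10,\ 15,\\
\Ic:&\quad 2,\ 0,\ 4,\ 1,\ 6,\ 7,\ 12,\ 16,\ 28,\ 43,\ 68,\ 105,\ 170,\ 263,\ 434,\ 673,
\end{align*}
with sums $45$ and $1832$. Reversal identifies these sequences at most in pairs, and
Theorem~\ref{thm:main} realizes each of them.
\end{proof}

\section{The circular families}\label{sec:circ}

We first find all the critical circles. We then apply Theorem~\ref{thm:main} to their
itineraries, and show that for large $\mu$ the minimizers form the branches that issue
from them.

\subsection{Convexity of the reduced function}

For $\nu\in S^2$ let $\gamma_\nu$ be the unit circle traversed at unit speed with
$\gamma_\nu\times\dot\gamma_\nu=\nu$. It is defined up to a phase. It avoids $\Gamma$
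exactly when $\nu$ lies on none of the great circles $a^\perp\cap S^2$. We call the
components of their complement \emph{cells}. The winding number of $\gamma_\nu$ about the
axis $a$ is the sign of $\inner a\nu$, so the winding numbers determine the cell. Put
\[
\Phi(\nu)=\A_1(\gamma_\nu).
\]
This is one half of the reduced function of~\cite{CGL} at eccentricity zero. Its critical
points are the critical circular orientations of that paper.

\begin{proposition}\label{prop:cells}
In each cell $C$ the function $\Phi$ has exactly one critical point $\nu_C$, and it is a
nondegenerate minimum. For $\T$, $\Oc$ and $\Ic$ there are $32$, $96$ and $480$ cells,
forming $2$, $2$ and $4$ orbits of $G$. The point $\nu_C$ lies on an axis only for the
eight cells of $\T$ that meet a three-fold axis.
\end{proposition}

\begin{proof}
By \eqref{eq:V}, $\Phi(\nu)=\sum_aw_af(\abs{\inner a\nu})$, where for $0<x\le1$
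\[
f(x)=\int_0^\pi\frac{dt}{\sqrt{\sin^2t+x^2\cos^2t}}
=\frac{2\pi}{1+x}\sum_{j\ge0}\frac1{16^j}\binom{2j}j^2\Bigl(\frac{1-x}{1+x}\Bigr)^{2j}.
\]
To obtain the series, write the square root as
$\abs{\frac{1+x}2-\frac{1-x}2e^{2it}}$ and apply Parseval's identity to the binomial
expansion of $(1-\zeta)^{-1/2}$. The functions $1/(1+x)$ and $(1-x)/(1+x)$ are
nonnegative, decreasing and convex, and so are their products. Hence $f'<0$ and $f''>0$.
Moreover $f(x)\to\infty$ as $x\to0$.

Along a great circle in $C$, parametrized by arclength, $x=\abs{\inner a\nu}$ satisfies
$x''=-x$. Therefore
\[
\bigl(f(x)\bigr)''=f''(x)\,x'^2-xf'(x)>0 .
\]
So $\Phi$ has a positive definite Hessian on $C$ and tends to infinity at $\partial C$.
As an intersection of open hemispheres, $C$ is geodesically convex. The first assertion
follows.

A plane containing exactly $r\ge2$ axes gives two points at which $r$ of the great
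circles meet. By Euler's formula the number of cells is $2+2\sum(r-1)$, summed over these
planes. The planes are the following.
\begin{itemize}
\item For $\T$, the $6$ mirrors have $r=3$, and $3$ planes have $r=2$.
\item For $\Oc$, the $9$ mirrors have $r=4$, the $4$ planes orthogonal to three-fold axes
have $r=3$, and $12$ planes have $r=2$.
\item For $\Ic$, the $15$ mirrors have $r=6$, and the $6$ planes orthogonal to five-fold
axes have $r=5$. The $10$ planes orthogonal to three-fold axes and the $30$ diagonal
planes of the five cubes inscribed in the dodecahedron have $r=3$. Finally $60$ planes
have $r=2$.
\end{itemize}
In each case the planes with $r=2$ are spanned by the remaining pairs of axes, all of
which are orthogonal pairs. These arrangements are classical~\cite{Gr}, and the formula
gives $32$, $96$ and $480$.

By uniqueness, $C$ and $\nu_C$ have the same stabilizer in $G$. Since $G$ is a reflection
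group, this stabilizer is generated by reflections. For $\Oc$ and $\Ic$ every mirror is a
plane $a^\perp$, so the stabilizer is trivial, and there are $96/48$ and $480/120$
orbits. For $\T$, the group $G$ is the symmetry group of a cube, whose coordinate planes
are among the $a^\perp$. The eight vertices of the cube lie in eight different cells, and
by symmetry they are the critical points of those cells. Any other $\nu_C$ lies on at
most one mirror of $G$, so the other $24$ cells form a single orbit.
\end{proof}

\subsection{The continuation to every mass}

Fix a cell $C$ and write $\gamma=\gamma_{\nu_C}$. After applying an element of $W$, we
may number the crossings of $\gamma$ so that it lies in $D$ between $t_0$ and $t_1$. In
each half-turn $\gamma$ crosses every mirror once, always in the same order. A run of
letters from a pair $\{i,i'\}$ corresponds to successive crossings of mirrors through one
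axis, so its length is at most $m_{ii'}\le2m_{ii'}-2$. Two equal neighbouring letters
would mean two successive crossings of one mirror. The itinerary is therefore admissible.

We have $g_ND=-D$. With $\iota=-g_N^{-1}$ the itinerary becomes a word $\omega_C$ of
length $N\le k_H$, for which $g=-I$. A solution of type $\omega_C$ is homotopic to
$\gamma$ in $\R^3\setminus\Gamma$. To see this, reparametrize it so that the crossing
times agree, and interpolate linearly.

\begin{theorem}\label{thm:circ}
For every cell $C$ there is a family $u_\mu$, $0\le\mu<\infty$, of collision-free
solutions of \eqref{eq:ode} with $u_\mu(t+\pi)=-u_\mu(t)$ and the following properties.
\begin{enumerate}
\item[(i)] The solution $u_\mu$ is of type $\omega_C$, and its fold minimizes the action
on $\Lambda^\circ_{\omega_C}$.
\item[(ii)] The map $\mu\mapsto u_\mu$ is real-analytic outside a finite subset of
$[0,\infty)$.
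\item[(iii)] For large $\mu$, property (i) determines $u_\mu$ up to time translation. The
curve $v_\varepsilon=\varepsilon^{1/3}u_{1/\varepsilon}$ extends analytically to
$\varepsilon=0$, with $v_0=\gamma$.
\end{enumerate}
For the seven orientations of \cite[Table 1]{CGL} and small $\varepsilon$, the branch
$v_\varepsilon$ is that of \cite[Theorem 14]{CGL}, up to time translation.
\end{theorem}

\begin{proof}
We work with $H^1$ curves satisfying $v(t+\pi)=-v(t)$. For these, Wirtinger's inequality
reads $\int_0^\pi\abs{\dot v}^2\ge\int_0^\pi\abs v^2$, with equality only for first
harmonics. Since $r^2/2+1/r\ge3/2$, we get $\A_0\ge3\pi/2$, with equality exactly on the
circles $\gamma_\nu$.

\emph{Step 1. The local branch.} This is the reduction of \cite[Theorem 5]{CGL} in a
smaller space, from which the eccentricity is absent. The second variation of $\A_0$ at
$\gamma$ is
\[
\int_0^\pi\abs{\dot\xi}^2-\abs\xi^2+3\inner\gamma\xi^2\,dt\ \ge\ 0 .
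\]
Its kernel $Z$ consists of the first harmonics with $\inner\gamma\xi\equiv0$. This space
has dimension three, so it is the tangent space to the manifold of circles. The form is a
compact perturbation of the squared $H^1$ norm, and hence it is coercive on the
$L^2$-orthogonal complement $Z^\perp$.

Let $\Sigma$ be the hyperplane $\int_0^\pi\inner v{\dot\gamma}\,dt=0$. Every curve near
$\gamma$ has a small time translate in $\Sigma$. A critical point of
$\A_0+\varepsilon\A_1$ on $\Sigma$ solves the Euler--Lagrange equation up to a term
$\lambda\dot\gamma$. Multiplying by $\dot v$ and integrating gives $\lambda=0$ when $v$
is near $\gamma$. It is therefore enough to find the critical points on $\Sigma$.

Near $\gamma$, write the points of $\Sigma$ as $\gamma_\nu+\xi$, with $\xi\in Z^\perp$
and the phase of $\gamma_\nu$ fixed by $\gamma_\nu\in\Sigma$. The analytic implicit
function theorem solves the equation in the directions $Z^\perp$ by a unique small
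$\xi(\nu,\varepsilon)$, with $\xi(\nu,0)=0$. What remains is the analytic function
\[
(\A_0+\varepsilon\A_1)\bigl(\gamma_\nu+\xi(\nu,\varepsilon)\bigr)
=\tfrac{3\pi}2+\varepsilon\Phi(\nu)+O(\varepsilon^2).
\]
Divide its $\nu$-gradient by $\varepsilon$ and use Proposition~\ref{prop:cells}. We
obtain an analytic branch of solutions $v_\varepsilon$ with $v_0=\gamma$. For small
$\varepsilon>0$ it is, up to time translation, the only solution in a fixed neighbourhood
of $\gamma$ in our space.

\emph{Step 2. Solutions of low action lie on this branch.} Let $\varepsilon_l\to0^+$, and
let $v_l$ be solutions of type $\omega_C$, rescaled as in \eqref{eq:scale}, with
\begin{equation}\label{eq:low}
(\A_0+\varepsilon_l\A_1)(v_l)\le(\A_0+\varepsilon_l\A_1)(\gamma).
\end{equation}
Then $\A_0(v_l)\to3\pi/2$ and $\A_1(v_l)\le\Phi(\nu_C)$. A subsequence converges
uniformly to a minimizer of $\A_0$, that is, to a circle $\gamma_\nu$. By Fatou's lemma
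$\A_1(\gamma_\nu)\le\Phi(\nu_C)$. A circle that meets an axis has $\A_1=\infty$, so
$\gamma_\nu$ avoids $\Gamma$. By the equation, the convergence then holds in $C^2$.

The winding numbers of $v_l$ are those of $\gamma$. Hence $\nu\in C$, and $\nu=\nu_C$ by
Proposition~\ref{prop:cells}. By Step 1, $v_l$ is a time translate of
$v_{\varepsilon_l}$ for large $l$.

\emph{Step 3. Conclusion.} The minimizers of Theorem~\ref{thm:main} satisfy
\eqref{eq:low}. So there is $\bar\mu$ such that for $\mu>\bar\mu$ they are the time
translates of $u_\mu:=\mu^{1/3}v_{1/\mu}$. On $[0,\bar\mu]$ take the choice given by
Theorem~\ref{thm:main}. This proves (i)--(iii). Each orientation of \cite[Table 1]{CGL}
is a critical point of $\Phi$, so it is some $\nu_C$. Its branch is, up to time
translation, the only $2\pi$-periodic solution near $\gamma$ \cite[Theorem 12]{CGL}.
Hence it equals $v_\varepsilon$.
\end{proof}

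\section{The global tetrahedral branch}\label{sec:branch}

Now let $H=\T$, and let $\gamma$ be orthogonal to a three-fold axis. Its symmetries
reduce the problem to an arc inside a single chamber. We prove that this boundary value
problem has exactly one solution for each mass. We then show that the eleven families
of~\cite{CGL} cannot be joined to the cones $\mathcal K_i^P$ in the same way.

\subsection{A boundary value problem in one chamber}

Identify $\R^3$ with $\{x\in\R^4:\sum x_i=0\}$. Then $W$ is the group of permutations of
the coordinates, $H$ consists of the even ones, and
\[
D=\{x_1\ge x_2\ge x_3\ge x_4\},\qquad s_i=(i,i+1).
\]
Put $\tau=\pi/6$, $\Pi=\{x_1=x_2\}$ and $e=(1,0,0,-1)$. Let $X$ be the space of $H^1$
curves on $[0,\tau]$ with $u(0)\in\Pi$ and $u(\tau)\in\R e$. Since $e\notin\Pi$, the
expression $\int_0^\tau\inner{\dot u}{\dot v}\,dt$ is an inner product on $X$, equivalent
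to that of $H^1$. The collision-free critical points on $X$ of the action over
$[0,\tau]$ are the solutions of \eqref{eq:ode} with
\begin{equation}\label{eq:bc}
u(0)\in\Pi,\qquad\dot u(0)\perp\Pi,\qquad u(\tau)\in\R e,\qquad\dot u(\tau)\perp e .
\end{equation}
Such a solution extends to a solution on $\R$ by
\begin{equation}\label{eq:ext}
u(-t)=(1,2)\,u(t),\qquad u(2\tau-t)=-(1,4)\,u(t).
\end{equation}
The extension satisfies $u(t+\pi)=-u(t)$ and $u(t+2\pi/3)=Ru(t)$, where $R\in H$ is a
third of a turn about $(1,1,-3,1)$.

The circle $\gamma$ in the plane $x_3=0$ runs from $(1,1,0,-2)/\sqrt6$ to $e/\sqrt2$ in
time $\tau$. It stays in $D$ meanwhile, and it satisfies \eqref{eq:bc}. Let $C$ be its
cell. Any solution of \eqref{eq:ode}, \eqref{eq:bc} with values in $D\setminus\Gamma$
starts and ends on different open walls. It is therefore transversal to them, and
interior to $D$ on $(0,\tau)$. Its extension is of type $\omega_C$, with itinerary
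$\dots1232\,1232\dots$.

Write $x=\sum_ih_i(x)\alpha_i$, where
\[
h_i(x)=x_1+\dots+x_i,\qquad
\alpha_1=(1,-1,0,0),\quad\alpha_2=(0,1,-1,0),\quad\alpha_3=(0,0,1,-1).
\]
Then $D=\{x:\inner{\alpha_i}x\ge0\text{ for all }i\}$. Let
$D^*=\{x:h_i(x)\ge0\text{ for all }i\}$.

\begin{lemma}\label{lem:green}
If $f:[0,\tau]\to D^*$ is continuous, then the solution of $-\ddot\zeta=f$ with the
boundary conditions \eqref{eq:bc} takes its values in $D$.
\end{lemma}

\begin{proof}
In the coordinates $h_i$, the conditions \eqref{eq:bc} read
\[
h_2=2h_1,\quad\dot h_2=\dot h_3=0\quad\text{at }0,\qquad\qquad
h_1=h_2=h_3,\quad\dot h_1+\dot h_3=0\quad\text{at }\tau .
\]
Let $\zeta_j(t,s)$ be the solution for the point force $\alpha_j$ applied at time $s$.
With $t_-=\min(s,t)$ and $t_+=\max(s,t)$, the coordinates $(h_1,h_2,h_3)$ of
$\zeta_1,\zeta_2,\zeta_3$ are
\[
(s+t_-,\ 2s,\ 2s),\qquad(\tau-s,\ 2\tau-s-t_+,\ \tau-s),\qquad
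(\tau+t,\ 2\tau,\ 3\tau-t_+).
\]
We have $\inner{\alpha_i}x=2h_i-h_{i-1}-h_{i+1}$, with $h_0=h_4=0$. Hence
\[
\bigl(\inner{\alpha_i}{\zeta_j(t,s)}\bigr)_{i,j}=
\begin{pmatrix}
2t_-&t_+-s&2t\\
s-t_-&2\tau-2t_+&t_+-t\\
2s&t_+-s&4\tau-2t_+
\end{pmatrix}.
\]
All entries are nonnegative, and $\zeta(t)=\sum_j\int_0^\tau h_j(f(s))\,\zeta_j(t,s)\,ds$.
\end{proof}

\subsection{Uniqueness and the analytic branch}

For a Platonic solid $P$ whose faces have $p$ sides, the cones $\mathcal K_i^P$,
$i=1,2,3$, of \cite[Section 3]{FGN} consist of $T$-periodic loops with two symmetries.
One is $u(t+T/p)=Ru(t)$, where $R$ is the rotation through $2\pi/p$ about the axis of a
face. The other is time reversal combined with a reflection. In addition, $u(0)$ and
$u(T/2p)$ lie in two prescribed open walls. For the tetrahedral cone
$\mathcal K_2^{\mathfrak T}$ these are the walls met by the great circle orthogonal to
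the axis. In our coordinates, with $T=2\pi$, they are the open walls containing
$\gamma(0)$ and $\gamma(2\tau)$.

\begin{theorem}\label{thm:branch}
For every $\mu\ge0$ the problem \eqref{eq:ode}, \eqref{eq:bc} has exactly one solution
$u^*_\mu$ with values in $D\setminus\Gamma$. Up to sign it is the only minimizer of the
action on $X$, and it is nondegenerate in $X$. The map $\mu\mapsto u_\mu^*$ is
real-analytic on the whole of $[0,\infty)$. For large $\mu$ its extension \eqref{eq:ext}
is the solution of Theorem~\ref{thm:circ}, so that $\mu^{-1/3}u^*_\mu\to\gamma$. At
$\mu=0$ its extension is a solution of the $12$-body problem in
$\mathcal K_2^{\mathfrak T}$.
\end{theorem}

\begin{proof}
In this proof all integrals and actions are taken over $[0,\tau]$.

\emph{Step 1. Existence.} We repeat Steps 1--3 of Theorem~\ref{thm:main} on the set of
$D$-valued curves in $X$. If such a curve avoids $\Gamma$, then a small perturbation of
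it in $X$ still has its end points in $D$, so its fold is again a $D$-valued curve in
$X$. A collision-free minimizer, penalized or not, is therefore a critical point on $X$.
Its extension has the admissible itinerary of $\omega_C$, so Lemma~\ref{lem:axes}
applies. Extending by \eqref{eq:ext} and folding maps our set into $\Lambda_{\omega_C}$
and multiplies the action by six. The leg to $F_2$ ends on $\R e$, because $z$ is
proportional to $(3,1,-1,-3)$. So a time translate of the path $y_*$ of
Lemma~\ref{lem:level} is in the image, and that lemma applies too. This gives a solution.

\emph{Step 2. Every solution is a ground state.} Let $u$ be any solution with values in
$D\setminus\Gamma$. Then $-\ddot u=K(t)u$, where
\[
K=\frac\mu{\abs u^3}\,I+\sum_a\frac{w_a}{\abs{P_au}^3}\,P_a .
\]
We claim that
\begin{equation}\label{eq:Q}
Q(\xi):=\int\abs{\dot\xi}^2-\inner{K\xi}\xi\,dt\ge0\qquad\text{for all }\xi\in X .
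\end{equation}
Let $\mathcal T\xi$ be the solution of $-\ddot\zeta=K\xi$ with the conditions
\eqref{eq:bc}. The operator $\mathcal T$ is compact and self-adjoint on $X$, and
$\mathcal Tu=u$. The claim is that it has no eigenvalue $\lambda>1$.

If $x\in D$ and $L\in H$, then $x-Lx\in D^*$, because the first $i$ coordinates of $x$
are its $i$ largest. Now $P_a$ is the mean of $I-L$ over the rotations about $a$, and $I$
is the mean of $I-L$ over $H$. Hence $K(t)D\subset D^*$. By Lemma~\ref{lem:green},
$\mathcal T$ preserves the closed cone $\mathcal P$ of $D$-valued curves in $X$.

Suppose that $\mathcal T\xi=\lambda\xi$ with $\lambda>1$. Then $\xi$ is of class $C^2$.
The functions $\inner{\alpha_i}u$ are positive on $[0,\tau]$, except for a simple zero of
the first at $0$ and a simple zero of the second at $\tau$. At these two places
$\inner{\alpha_i}\xi$ vanishes as well. So $cu\pm\xi\in\mathcal P$ for a large constant
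$c$. Applying $\lambda^{-j}\mathcal T^j$ gives $c\lambda^{-j}u\pm\xi\in\mathcal P$ for
all $j$. Hence $\pm\xi\in\mathcal P$, and $\xi=0$. This proves \eqref{eq:Q}.

\emph{Step 3. Uniqueness.} The function $s^{-1/2}$ lies above its tangent lines. Apply
this to $s=\abs v^2$ and to $s=\abs{P_av}^2$, where $v\in X$. It gives
\[
U_\mu(v)\ge U_\mu(u)-\tfrac12\bigl(\inner{Kv}v-\inner{Ku}u\bigr),
\]
with equality only if $\abs{P_av}=\abs{P_au}$ for all $a$. Since $Q(u)=0$, the action of
$v$ exceeds that of $u$ by at least $\frac12Q(v)\ge0$. So $u$ is a global minimizer on
$X$.

The seven matrices $P_a$ span the space of symmetric matrices. Indeed, in the frame of
the three two-fold axes, those axes give the diagonal matrices, and the three-fold axes
$(1,\pm1,\pm1)$ give the off-diagonal entries. If $v$ is another minimizer, it follows
that $vv^\top=uu^\top$ at all times, and so $v=\pm u$ by continuity. Every solution in
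$D\setminus\Gamma$ is a minimizer, so there is only one.

\emph{Step 4. The branch.} The second variation at $u=u_\mu^*$ is
\[
Q(\xi)+3\int\frac{\mu\inner u\xi^2}{\abs u^5}
+\sum_a\frac{w_a\inner{P_au}\xi^2}{\abs{P_au}^5}\,dt .
\]
It is nonnegative. If it vanishes, then $\inner{P_au}\xi\equiv0$ for all $a$, which forces
$\xi=0$ because the $P_a$ span the symmetric matrices. Being a compact perturbation of
the inner product of $X$, the second variation is thus invertible. The analytic implicit
function theorem continues $u^*_\mu$ to nearby masses. The continued solutions are
$C^1$-close to $u^*_\mu$, so by transversality they stay in $D\setminus\Gamma$. By Step 3
they are the solutions $u^*$ for those masses. This proves analyticity at every
$\mu\ge0$.

Since $u^*_\mu$ minimizes on $X$, which contains $\mu^{1/3}\gamma$, its extension
satisfies \eqref{eq:low}. Step 2 of Theorem~\ref{thm:circ} then identifies it for large
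$\mu$. Finally, the extension has the two symmetries required in
$\mathcal K_2^{\mathfrak T}$, and at the times $0$ and $2\tau$ it lies in the same open
walls as $\gamma$.
\end{proof}

\begin{proposition}\label{prop:only}
Let $H$ be any of the three groups. Suppose that a Kepler ellipse of least period $2\pi$,
with unit normal in the cell $C$, is homotopic in $\R^3\setminus\Gamma$ to a
$2\pi$-periodic curve with $u(t+2\pi/p)=Ru(t)$, where $R\in H$ and $p\ge2$. Then $H=\T$
and $C$ meets a three-fold axis. In particular, none of the eleven families
of~\cite{CGL} is joined to a cone $\mathcal K_i^P$ by a continuous family of
collision-free loops.
\end{proposition}

\begin{proof}
The winding numbers of $u$ about the axes are $\pm1$, so $R\ne I$. The curve $Ru$ is a
time translate of $u$, and it is homotopic to an ellipse with normal in $RC$. Comparing
winding numbers gives $RC=C$, and hence $R\nu_C=\nu_C$. So $\nu_C$ lies on an axis, and
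Proposition~\ref{prop:cells} gives the first assertion.

In the frame of~\cite{CGL} the three-fold axes of $\T$ are $(1,\pm1,\pm1)$, and the cells
that meet them satisfy $\abs{\nu_1}<\abs{\nu_2}+\abs{\nu_3}$. The two tetrahedral rows of
\cite[Tables 1 and 2]{CGL} have $\abs{\nu_1}=\abs{\sin\psi_2}>0.95$, where $\psi_2$ is
the Euler angle listed there. They therefore violate this inequality.
\end{proof}

\begin{remark}\label{rem:open}
Three points are not settled. First, for the seven circular families of~\cite{CGL} we do
not exclude that the minimizer jumps at the finitely many exceptional masses of
Theorem~\ref{thm:circ}. Second, the end point $u_0^*$ is the only minimizer among the
loops of $\mathcal K_2^{\mathfrak T}$ with $u(t+\pi)=-u(t)$, but we do not prove that it
minimizes over the whole cone, as the solution of~\cite{FGN} does. Third, we do not
continue the four eccentric families to small $\mu$.

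There is, however, a restriction on how any of these branches can end. The itinerary is
constant along a connected family of collision-free solutions issuing from a Kepler
ellipse, and it is admissible. By Lemma~\ref{lem:axes}, the only collision that such a
family can approach at a finite mass is total collapse.
\end{remark}

\end{document}
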